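\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\TCoh}{TCoh}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
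\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\Pd}{\mathcal{P}}
\newcommand{\Ot}{\mathcal{O}}
\newcommand{\half}{\tfrac12}

\title[Stability manifolds of holomorphic triples]{Contractibility of the
stability manifold of holomorphic triples over curves of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Bridgeland stability manifold of the derived category of
holomorphic triples is connected and contractible for every smooth projective
curve, including the projective line. It is diffeomorphic to $\R^8$.
\end{abstract}

\maketitle
\tableofcontents

%------------------------------------------------
\section{Introduction}

A holomorphic triple on a smooth complex projective curve $C$ is a morphism
$E_1\to E_2$ of coherent sheaves. The study of triples and their moduli goes
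back to Garc\'ia-Prada and Bradlow \cite{GP,BGP}. Triples form an abelian
category $\TCoh(C)$, and we write $\T_C=D^b(\TCoh(C))$. In this paper we
determine the topology of the stability manifold $\Stab(\T_C)$ for every $C$.

Stability conditions in the sense of Bridgeland \cite{Br} will always be
numerical and satisfy the support property. The stability manifold of a curve
is contractible \cite{Br,Ma,Ok}, but in general such a manifold can be
disconnected \cite{OY} or have non-contractible components \cite{Hyp}.
Mart\'inez-Romero, Rinc\'on-Hidalgo and R\"uffer \cite{MRR} described
$\Stab(\T_C)$ and proved that it is connected if $g(C)=1$. For $g(C)>1$ their
result assumed the support property for one family of pre-stability conditions,
which has since been established by Bunnett and Rinc\'on-Hidalgo
\cite[Theorem A.2]{BR}. For $C=\PP^1$, Kawatani constructed two embeddings of
$\Stab(\PP^1)$ into $\Stab(\T_{\PP^1})$ and joined their images by a path
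\cite[Theorem 1.4]{Ka}. As far as we know, the connectedness of the whole space
has remained open in genus $0$.

The description in \cite{MRR} is based on the three embeddings
$D^b(C)\to\T_C$,
\begin{equation}\label{eq:embeddings}
i_*X=(X\to0),\qquad j_*X=(0\to X),\qquad l_*X=(X\xrightarrow{\mathrm{id}}X).
\end{equation}
In positive genus, at least two of them send all skyscraper sheaves and line
bundles to stable objects. On $\PP^1$ this fails, and all three can destabilise
every skyscraper sheaf. Moreover, $\T_{\PP^1}$ contains the derived category of
every wild Kronecker quiver (Example \ref{ex:wild}). We therefore contract the
stability manifold without classifying its points.

We first filter each object of $\T_{\PP^1}$ by layers, which are Kronecker
modules indexed by $\Z$. An object with only scalar endomorphisms has at most
three layers, and their slopes are monotone. From this we deduce the main
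structural result, Proposition \ref{prop:gluing}. It says that the heart of a
rational stability condition is glued, in the sense of Collins and Polishchuk
\cite{CP}, along a semiorthogonal decomposition that separates objects with low
layers from objects with high layers.

Next, we exhaust $\Stab(\T_{\PP^1})$ by open sets $\Omega(p,q)$, where $q-p$
bounds the distance of the heart from a fixed one. Gluing allows us to decrease
$q-p$ at each point separately. These choices can be made continuously, because
the balls of radius $\half$ for the distance between slicings are convex. This
convexity is derived from the deformation theorem of \cite{BMS,Ba} and is close
to results of Li \cite{Li}. The idea of contracting a stability manifold by
shrinking a width, or an interval of t-structures, appears in \cite{BB} and
\cite{QW}. We arrive at the following result.

\begin{theorem}[Theorems \ref{thm:P1} and \ref{thm:main}]
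Let $C$ be a smooth projective curve of any genus $g\geq0$. Then $\Stab(\T_C)$
is a connected and contractible complex manifold of dimension $4$. It is
diffeomorphic to $\R^8$.
\end{theorem}

The genus $0$ case takes up most of the paper. In positive genus, we deduce
contractibility by a short argument from the description in \cite{MRR,BR}.
Kawatani asked whether a category and its category of morphisms have homotopy
equivalent stability manifolds \cite[Problem 1.1]{Ka}. With our conventions,
the theorem gives a positive answer for every curve. We do not determine the
biholomorphism type of $\Stab(\T_C)$, and our argument does not cover
holomorphic chains with three or more terms.

The paper is organised as follows. Section 2 fixes notation and gives a
criterion for deforming open sets of stability conditions. In Section 3 we study
layers and prove the gluing result. Section 4 contains the contraction in genus
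$0$, and Section 5 completes the proof for all curves.

%------------------------------------------------
\section{Preliminaries}

\subsection{Review of Bridgeland stability conditions}

Let $\D$ be a $\Co$-linear triangulated category of finite type whose numerical
Grothendieck group $\Lambda$ has finite rank. Fix a norm on $\Lambda_\R$ and
write $\|E\|$ for the norm of the class of $E$. A stability condition
$\sigma=(Z,\Pd)$ consists of a central charge $Z\colon\Lambda\to\Co$ and a
compatible slicing $\Pd$. The support property asks for a constant $c>0$ with
$|Z(E)|\geq c\|E\|$ for all semistable $E$. Summing over Harder--Narasimhan
(HN) factors gives
\begin{equation}\label{eq:support}
\Re\bigl(e^{-i\pi\phi}Z(E)\bigr)\geq c\cos(\pi r)\|E\|
\qquad\text{for }E\in\Pd[\phi-r,\phi+r],\ 0\leq r<\half .
\end{equation}
Each $\Pd(\phi)$ has finite length. We denote the truncations of the
HN-filtration by $\tau_{>\theta}E$, $\tau_{\leq\theta}E$, and so on. For
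$\theta\in\R$ we put
$\sigma[\theta]=(e^{-i\pi\theta}Z,\Pd(\,\cdot+\theta))$. The distance between
the slicings of $\sigma$ and $\sigma'$ is
\[
d(\sigma,\sigma')=\sup_{E\neq0}\bigl\{|\phi^+_\sigma(E)-\phi^+_{\sigma'}(E)|,\,
|\phi^-_\sigma(E)-\phi^-_{\sigma'}(E)|\bigr\}\in[0,\infty].
\]

We use the following facts from \cite[Sections 6--8]{Br}. The space $\Stab(\D)$
is metrisable, $d$ is continuous, and $\sigma\mapsto Z$ is a local homeomorphism
to $\Hom(\Lambda,\Co)$. We have $d(\sigma,\sigma')\leq r$ if and only if
$\Pd(\phi)\subseteq\Pd'[\phi-r,\phi+r]$ for all $\phi$. Two stability conditions
with the same central charge and $d<1$ are equal.

\begin{theorem}[{\cite[Proposition A.5]{BMS}, \cite{Ba}}]\label{thm:BMS}
Let $\sigma=(Z,\Pd)\in\Stab(\D)$, and let $Q$ be a quadratic form on
$\Lambda_\R$ which is non-negative on $\sigma$-semistable objects. Let $Z_t$ be
a path starting at $Z$ such that $Q$ is negative definite on $\ker Z_t$ for all
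$t$. Then $Z_t$ lifts to a path in $\Stab(\D)$ starting at $\sigma$.
\end{theorem}

\begin{remark}\label{rem:brick}
An object $E$ is a \emph{brick} if $\End(E)=\Co$. Stable objects are bricks.
Since endomorphism algebras are finite dimensional, an injective or surjective
endomorphism in a heart is invertible. Hence a nonzero object of a heart which
is not a brick has an endomorphism whose image, kernel and cokernel are all
nonzero.
\end{remark}

\subsection{Convex neighbourhoods}

For $\sigma=(Z,\Pd)\in\Stab(\D)$ we set
\[
B(\sigma)=\bigl\{\sigma'\mid d(\sigma,\sigma')<\half\bigr\},\qquad
U(\sigma)=\Bigl\{W\in\Hom(\Lambda,\Co)\Bigm|
\inf_{E\ \sigma\text{-stable}}\Re\frac{W(E)}{Z(E)}>0\Bigr\}.
\]
The set $U(\sigma)$ is convex and contains $Z$. The next statement is a variant
of the convexity result \cite[Proposition 2.16]{Li}.

\begin{proposition}\label{prop:ball}
Taking central charges gives a bijection $B(\sigma)\to U(\sigma)$.
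\end{proposition}

\begin{proof}
The central charge of $\sigma'\in B(\sigma)$ lies in $U(\sigma)$ by
\eqref{eq:support} for $\sigma'$. The map is injective because two points of
$B(\sigma)$ have distance less than $1$.

Let $W\in U(\sigma)$. For $E$ semistable, $W(E)/Z(E)$ is a weighted mean of the
same ratios for its stable factors. Its real part is therefore bounded below by
a positive constant, and its modulus is bounded above by the support property.
So, taking the norm to be Euclidean, there are $r<\half$ and $\epsilon>0$ with
\[
\Bigl|\arg\frac{W(E)}{Z(E)}\Bigr|\leq\pi r,\qquad
Q(E):=\Re\bigl(W(E)\overline{Z(E)}\bigr)-\epsilon\|E\|^2\geq0
\]
for all $\sigma$-semistable $E$. Put $Z_t=(1-t)Z+tW$ for $t\in[0,1]$. The first
inequality also holds with $Z_t$ in place of $W$. On $\ker Z_t$ we have
$\Re(W\overline Z)\leq0$, so $Q$ is negative definite there. By Theorem
\ref{thm:BMS}, the path $Z_t$ lifts to a path $\sigma_t$ starting at $\sigma$.

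We claim that $d(\sigma,\sigma_t)\leq\half$ implies $d(\sigma,\sigma_t)\leq r$.
Write $\Pd'$ and $\tau'$ for the slicing and the truncations of $\sigma_t$. Let
$E\in\Pd(\phi)$, $\theta<\phi-r$ and $G=\tau'_{\leq\theta}E$. Then $G$ is an
extension of $E$ and $(\tau'_{>\theta}E)[1]\in\Pd(>\theta+\half)$. Hence
\[
G\in\Pd(\theta+r,\theta+\half]\cap\Pd'(\theta-\half,\theta].
\]
If $G\neq0$, membership in the first category gives
$\Im(e^{-i\pi\theta}Z_t(G))>0$, and membership in the second gives
$\Im(e^{-i\pi\theta}Z_t(G))\leq0$. Thus $G=0$. Symmetrically,
$\tau'_{\geq\theta}E=0$ for $\theta>\phi+r$. This proves the claim. By
continuity $d(\sigma,\sigma_t)\leq r$ for all $t$, so $\sigma_1\in B(\sigma)$.
\end{proof}

Inside $B(\sigma)$, bounds on phases become linear inequalities.

\begin{lemma}\label{lem:linear}
Let $\A=\Pd(0,1]$ and $\sigma'=(W,\Pd')\in B(\sigma)$.
\begin{enumerate}
\item $X\in\Pd'(<\half)$ if and only if $X\in\Pd(<1)$ and $\Re W(F)>0$ for every
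nonzero subobject $F$ of $\tau_{>0}X$ in $\A$.
\item $Y\in\Pd'(>\half)$ if and only if $Y\in\Pd(>0)$ and $\Re W(G)<0$ for every
nonzero quotient $G$ of $\tau_{\leq1}Y$ in $\A$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
\[
\Pd(\leq0)\subseteq\Pd'(<\half)\subseteq\Pd'(\leq\half)\subseteq\Pd(<1),\qquad
\Pd(\geq1)\subseteq\Pd'(>\half)\subseteq\Pd'(\geq\half)\subseteq\Pd(>0).
\]
Consequently $(\A\cap\Pd'(\geq\half),\A\cap\Pd'(<\half))$ is a torsion pair in
$\A$. As $\A\subseteq\Pd'(-\half,\frac32)$, the form $\Re W$ is non-positive on
the torsion class and positive on nonzero torsion-free objects. So an object of
$\A$ lies in $\Pd'(<\half)$ exactly when $\Re W$ is positive on all its nonzero
subobjects. Moreover, $X$ lies in $\Pd'(<\half)$ if and only if $\tau_{>0}X$
does, because $\tau_{\leq0}X$ and $(\tau_{\leq0}X)[-1]$ lie there. This proves
(1). Part (2) follows in the same way from the torsion pair
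$(\A\cap\Pd'(>\half),\A\cap\Pd'(\leq\half))$.
\end{proof}

For $X,Y\in\D$, consider the open set
$\Omega(X,Y)=\{\sigma\mid X\in\Pd(<0),\ Y\in\Pd(>0)\}$.

\begin{proposition}\label{prop:criterion}
Let $V\subseteq\Stab(\D)$ be open. Suppose that for each $\sigma=(Z,\Pd)\in V$
we have $X\in\Pd(<1)$ and $Y\in\Pd(>0)$, and that there are $\delta>0$ and a
linear form $\mu\colon\Lambda\to\R$ such that
\begin{enumerate}
\item[(a)] $\mu(E)\geq\|E\|$ for every stable $E$ with phase in
$[-\delta,\delta]$,
\item[(b)] $\mu(F)>0$ for every nonzero subobject $F$ of $\tau_{>0}X$ in
$\Pd(0,1]$,
\item[(c)] $\mu(G)<0$ for every nonzero quotient $G$ of $\tau_{\leq1}Y$ in
$\Pd(0,1]$.
\end{enumerate}
Then the inclusion $V\to\Stab(\D)$ is homotopic to a map with values in
$\Omega(X,Y)$.
\end{proposition}

\begin{proof}
Given $\sigma\in V$, put $W=\mu+iL\Im Z$ with $L>0$, so that
$\Re(W\overline Z)=\mu\Re Z+L(\Im Z)^2$. We may assume $\delta<\half$. On
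stable objects with phase in $[-\delta,\delta]$, this expression is at least a
fixed positive multiple of $|Z|^2$, by (a). For large $L$ the same holds for
phases in $[\delta,1-\delta]$, by the support property. Hence $W\in U(\sigma)$.
By Proposition \ref{prop:ball} and Lemma \ref{lem:linear}, $B(\sigma)$ meets
\[
\Omega'=\{(W,\Pd')\mid X\in\Pd'(<\half),\ Y\in\Pd'(>\half)\}.
\]

Since $d$ is symmetric, the open sets $B(\sigma')$ with $\sigma'\in\Omega'$
cover $V$. Choose a locally finite partition of unity $(f_\alpha)$ on $V$, with
$f_\alpha$ supported in $B(\sigma_\alpha)$ for some
$\sigma_\alpha=(Z_\alpha,\Pd_\alpha)\in\Omega'$. For $\sigma=(Z,\Pd)\in V$ put
$W_\sigma=\sum f_\alpha(\sigma)Z_\alpha$. If $f_\alpha(\sigma)\neq0$ then
$\sigma_\alpha\in B(\sigma)$, so $Z_\alpha$ lies in $U(\sigma)$ and satisfies
the inequalities of Lemma \ref{lem:linear}. By convexity, so does $W_\sigma$.

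Let $h_t(\sigma)$ be the point of $B(\sigma)$ with central charge
$(1-t)Z+tW_\sigma$. For $(\sigma,t)$ near $(\sigma_0,t_0)$, the local lift of
this central charge through $h_{t_0}(\sigma_0)$ lies in $B(\sigma)$, and so it
equals $h_t(\sigma)$. Thus $h$ is a continuous homotopy from the inclusion to a
map into $\Omega'$. Finally, the rotations $\sigma'\mapsto\sigma'[\theta]$ for
$0\leq\theta\leq\half$ carry $\Omega'$ to $\Omega(X,Y)$.
\end{proof}

%------------------------------------------------
\section{Bridgeland stability conditions on
\texorpdfstring{$\T_{\PP^1}$}{triples over the projective line}}

In this section and the next we write $\T=\T_{\PP^1}$.

\subsection{The triangulated category \texorpdfstring{$\T$}{T}}

The tilting bundle $T=\Ot\oplus\Ot(1)$ defines a heart $\K\subset D^b(\PP^1)$,
equivalent to the hereditary category of Kronecker modules. Its simple objects
are $\Ot$, which is projective, and $\Ot(-1)[1]$. For $0\neq U\in\K$ write
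$[U]=a[\Ot(-1)[1]]+b[\Ot]$ and define the slope $s(U)=a/b\in[0,\infty]$. If
$s(U)=0$, then $U$ is projective.

\begin{lemma}\label{lem:slope}
Let $U,U',V$ be nonzero objects of $\K$.
\begin{enumerate}
\item If $U$ is not projective and $\chi(U,V)\leq0$, then $s(V)\leq s(U)$.
\item If $\chi(U,V)<0$ and $s(U')\geq s(U)$, then $\chi(U',V)<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(a,b)$ and $(a',b')$ be the multiplicities of $U$ and $V$, so that
$\chi(U,V)=aa'+bb'-2ab'$. Either hypothesis forces $a>0$ and $b'>0$. In that
case
\[
\chi(U,V)=ab'\bigl(s(V)+s(U)^{-1}-2\bigr).
\]
This gives (2), and (1) follows from $2-s^{-1}\leq s$.
\end{proof}

For $E=(E_1\to E_2)\in\T$ and $X\in D^b(\PP^1)$, the embeddings
\eqref{eq:embeddings} satisfy
\begin{gather*}
\Hom(j_*X,E)=\Hom(X,E_2),\qquad \Hom(l_*X,E)=\Hom(X,E_1),\\
\Hom(E,l_*X)=\Hom(E_2,X),\qquad \Hom(E,i_*X)=\Hom(E_1,X),
\end{gather*}
and there is a triangle $j_*X\to l_*X\to i_*X$. By the first two formulas,
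$j_*T\oplus l_*T$ is a tilting object, and its endomorphism algebra consists of
the triangular $2\times2$ matrices over $\End(T)$. It identifies $\T$ with the
derived category of the abelian category $\mathrm{Mor}(\K)$ of morphisms in
$\K$, compatibly with \eqref{eq:embeddings}. In particular
$K(\T)=\Lambda\cong\Z^4$.

We arrange the three embeddings and their shifts in a single sequence:
\[
e_1=j_*,\qquad e_2=l_*,\qquad e_3=i_*,\qquad e_{k+3}=e_k[1]\quad(k\in\Z).
\]
For $U,V\in\K$, the adjunctions and the triangle above give
\begin{equation}\label{eq:hom}
\Hom(e_kU,e_mV)=
\begin{cases}
\Hom(U,V)&\text{if }m-k\in\{0,1\},\\
\Ext^1(U,V)&\text{if }m-k\in\{3,4\},\\
0&\text{otherwise,}
\end{cases}
\qquad [e_{k+1}U]=[e_kU]+[e_{k+2}U].
\end{equation}
For an interval $I\subseteq\Z$, let $\La(I)$ be the extension closure of the
categories $e_k\K$ with $k\in I$. Note that $\La(I)[1]=\La(I+3)$.

An object $\varphi\colon U_1\to U_2$ of $\mathrm{Mor}(\K)$ has a filtration
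whose factors, from subobject to quotient, are $e_3(\ker\varphi)$,
$e_2(\operatorname{im}\varphi)$ and $e_1(\operatorname{coker}\varphi)$. Together
with \eqref{eq:hom}, this shows that the categories $e_k\K$, placed in phase
$k/3$, form a slicing with heart $\La[1,3]=\mathrm{Mor}(\K)$. So each $E\in\T$
has well defined factors $e_kE^k$ and truncation triangles
$E_{\geq k+1}\to E\to E_{\leq k}$. We call the objects $E^k\in\K$ the
\emph{layers} of $E$. As for any slicing, $E\in\La(\geq k+1)$ if and only if
$\Hom(E,\La(\leq k))=0$, and $E\in\La(\leq k)$ if and only if
$\Hom(\La(\geq k+1),E)=0$.

\begin{example}\label{ex:wild}
Let $Z_0$ be a stability function on $\K$ for which $\Ot$ has larger phase than
$\Ot(-1)[1]$. The formula $Z(U_1\to U_2)=Z_0(U_1)+Z_0(U_2)$ defines a stability
condition with heart $\mathrm{Mor}(\K)$. For $k=1,2,3$ and all $x\in\PP^1$, the
subobject $e_k\Ot$ destabilises $e_k\Co(x)$. Thus \cite[Theorem 4.13]{MRR} does
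not extend to genus $0$. Note also that, for $m\geq0$, the exceptional pair
$(j_*\Ot,l_*\Ot(m))$ generates the derived category of the Kronecker quiver
with $m+1$ arrows.
\end{example}

The next lemma takes over the role that \cite[Lemma 7.2]{GKR} and its analogue
in \cite{MRR} play in positive genus.

\begin{lemma}\label{lem:layers}
Suppose that $\Hom(E,F)=0$, or that $E=F$ is a brick. Then for all $k$
\[
\Hom(E^k,F^{k+1})=0\qquad\text{and}\qquad\Ext^1(E^k,F^{k+3})=0.
\]
\end{lemma}

\begin{proof}
Let $m\in\{k+1,k+3\}$. By \eqref{eq:hom} we must show that every
$f\colon e_kE^k\to e_mF^m$ is zero. The obstruction to extending $f$ to
$E_{\leq k}\to e_mF^m$ lies in $\Hom(E_{\leq k-1}[-1],e_mF^m)$. The obstruction
to lifting such an extension to $E_{\leq k}\to F_{\geq m}$ lies in
$\Hom(E_{\leq k},F_{\geq m+1}[1])$. Both groups vanish, since the indices of the
layers involved differ by at least $5$. We obtain a morphism
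\[
g\colon E\to E_{\leq k}\to F_{\geq m}\to F .
\]
If $\Hom(E,F)=0$ then $g=0$. If $E=F$ is a brick and $g\neq0$, then $E$ is a
direct summand of $E_{\geq m}$, so $E^k=0$ and $f=0$. Hence we may assume $g=0$.

Composing $g$ with $E_{\geq k}\to E$ and $F\to F_{\leq m}$, we find that
\[
E_{\geq k}\to e_kE^k\xrightarrow{\ f\ }e_mF^m\to F_{\leq m}
\]
is zero. Since $m\leq k+3$, we have $\Hom(E_{\geq k+1}[1],F_{\leq m})=0$ and
$\Hom(e_kE^k,F_{\leq m-1}[-1])=0$. The first vanishing shows that
$e_kE^k\to F_{\leq m}$ is zero, and the second then shows that $f=0$.
\end{proof}

\begin{proposition}\label{prop:brick}
The nonzero layers of a brick $E$ have consecutive indices, and there are at
most three of them. If $E^k$ and $E^{k+1}$ are nonzero, then
$\chi(E^k,E^{k+1})<0$ and $s(E^{k+1})\leq s(E^k)$.
\end{proposition}

\begin{proof}
Suppose that $E_{\leq k}$ and $E_{\geq k+1}$ are nonzero. As $E$ is
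indecomposable, the connecting morphism $E_{\leq k}\to E_{\geq k+1}[1]$ is
nonzero. Its target lies in $\La(\geq k+4)$, so \eqref{eq:hom} forces
$\Ext^1(E^k,E^{k+1})\neq0$. In particular both layers are nonzero. Lemma
\ref{lem:layers} gives $\chi(E^k,E^{k+1})<0$, and Lemma \ref{lem:slope}(1) gives
the inequality of slopes. If $E^k,\dots,E^{k+3}$ were all nonzero, Lemma
\ref{lem:slope}(2) would give $\chi(E^k,E^{k+3})<0$. This contradicts
$\Ext^1(E^k,E^{k+3})=0$.
\end{proof}

\subsection{Gluing}

We say that a stability condition is \emph{rational} if $\Im Z$ takes rational
values on $\Lambda$. Rational stability conditions are dense in $\Stab(\T)$.

\begin{proposition}\label{prop:gluing}
Let $(Z,\Pd)\in\Stab(\T)$ be rational, with heart $\A=\Pd(0,1]$, and assume
that $\La(\leq0)\subseteq\Pd(<0)$. Then there is a semiorthogonal decomposition
$\T=\langle\D_1,\D_2\rangle$, possibly trivial, with the following properties.
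\begin{enumerate}
\item Each $F\in\A$ fits into an exact sequence $0\to F'\to F\to F''\to0$ in
$\A$ with $F'\in\D_2$ and $F''\in\D_1$.
\item If $F\in\A$ has no nonzero subobject lying in $\La(\geq2)$, then
$F\in\D_2\cap\La[1,3]$.
\item Every brick in $\Pd(\leq0)$ lies in $\La(\leq3)$ or in $\D_1$.
\end{enumerate}
\end{proposition}

We keep these hypotheses until the end of the section. They imply
$\Pd(\geq0)\subseteq\La(\geq1)$. Hence $\A\subseteq\La(\geq1)$ and
$\Pd(1)\subseteq\La(\geq4)$.

The heart $\A$ is noetherian. Indeed, $\Im Z$ has discrete image, so it becomes
constant along any ascending chain of subobjects $F_i\subseteq F$, say from
$F_{i_0}$ on. The objects $F_i/F_{i_0}$ then lie in $\Pd(1)$ and are contained
in $\tau_{\geq1}(F/F_{i_0})$, which has finite length in $\Pd(1)$.

For $k=1,2,3$ define recursively
\[
\F_k=\left\{F\in\A\ \middle|\
\begin{array}{l}
\Hom(\F_j,F)=0\text{ for }1\leq j<k,\text{ and}\\
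\text{no nonzero subobject of $F$ lies in }\La(\geq k+1)
\end{array}\right\}.
\]
Let $\B_k$ be the class of bricks in $\F_k$, and put
$\B_{\leq k}=\B_1\cup\dots\cup\B_k$. The lowest nonzero layer of an object of
$\B_k$ has index in $[1,k]$.

Each $\F_k$ is closed under subobjects. Its nonzero objects have $\Im Z>0$,
because $\Pd(1)\subseteq\La(\geq4)$. By Remark \ref{rem:brick}, a nonzero
$F\in\F_k$ which is not a brick is an extension of two of its nonzero
subobjects, the kernel and the image of an endomorphism. Induction on $\Im Z$
shows that
\begin{equation}\label{eq:filtered}
\text{every object of $\F_k$ is an iterated extension of objects of $\B_k$.}
\end{equation}

Let $n$ be the least $k\in\{1,2\}$ such that $E^k$ is projective (possibly zero)
for all $E\in\B_{\leq k}$. If there is no such $k$, let $n=3$. Put
$\B=\B_{\leq n}$. This class will generate $\D_2$. We call $V\in\K$
\emph{dominated} if $V=0$ or $s(V)\leq s(E^1)$ for some $E\in\B_1$.

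\begin{lemma}\label{lem:dominated}
Let $G\in\T$.
\begin{enumerate}
\item If $\Hom(\B_1,G)=0$ and $V$ is dominated, then $\chi(V,G^4)\geq0$.
\item If $2\leq k\leq n$ and $\Hom(\B_{\leq k-1},G)=0$, then $G^k$ is dominated.
\item In the situation of (2), suppose that $G$ is a brick whose lowest nonzero
layer is $G^k$. Then all layers of $G$ are dominated and $G\in\La(\leq3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise $\chi(E^1,G^4)<0$ for some $E\in\B_1$, by Lemma
\ref{lem:slope}(2). But $\Ext^1(E^1,G^4)=0$ by Lemma \ref{lem:layers}.

(2) Since $k-1<n$, there is $E\in\B_{\leq k-1}$ such that $E^{k-1}$ is not
projective. Lemma \ref{lem:layers} gives $\Hom(E^{k-1},G^k)=0$. By Lemma
\ref{lem:slope}(1), either $G^k=0$ or $s(G^k)\leq s(E^{k-1})$. This settles the
case $k=2$. For $k=3$ it remains to see that $E^2$ is dominated. This follows
from Proposition \ref{prop:brick} if $E\in\B_1$, and from the case $k=2$ if
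$E\in\B_2$.

(3) All layers are dominated by (2) and Proposition \ref{prop:brick}. If
$G\notin\La(\leq3)$, the same proposition gives $\chi(G^3,G^4)<0$, contradicting
(1).
\end{proof}

\begin{lemma}\label{lem:orthogonal}
We have $\B\subseteq\La[1,n]$. If $G\in\Pd(\leq1)\cap\La(\geq n+1)$ satisfies
$\Hom(\B,G)=0$, then $\Hom(\B,G[m])=0$ for all $m\in\Z$.
\end{lemma}

\begin{proof}
Let $E\in\B$. If $n<3$, then $E^n$ is projective and $E$ has a nonzero layer of
index at most $n$. Proposition \ref{prop:brick} gives $E\in\La[1,n]$.

If $n=3$, we claim that $E\in\La[1,3]$ and that $E^3$ is dominated. When
$E^1=0$, this is Lemma \ref{lem:dominated}(3). When $E^1\neq0$, the layer $E^2$
is dominated, by Proposition \ref{prop:brick} if $E\in\B_1$ and by Lemma
\ref{lem:dominated}(2) otherwise. The claim then follows from Proposition
\ref{prop:brick}.

For $m<0$ we have $G[m]\in\Pd(\leq0)$, so $\Hom(E,G[m])=0$. For $m\geq1$ we have
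$G[m]\in\La(\geq n+1+3m)$. By \eqref{eq:hom}, the only pair of layers which can
contribute to $\Hom(E,G[m])$ occurs for $m=1$, and it contributes
$\Ext^1(E^n,G^{n+1})$. If $n<3$, this group vanishes because $E^n$ is
projective. If $n=3$, it vanishes because $\Hom(E^3,G^4)=0$ by Lemma
\ref{lem:layers}, while $\chi(E^3,G^4)\geq0$ by Lemma \ref{lem:dominated}(1).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gluing}]
Let $\D_2$ be the triangulated subcategory generated by $\B$, and let
$\D_1=\D_2^\perp$. By \eqref{eq:filtered}, $\D_2$ contains $\F_1,\dots,\F_n$. It
therefore contains all subobjects, and hence all quotients, of objects of $\B$.

We first show that every $N\in\A$ with $\Hom(\B,N)=0$ lies in $\D_1$. Let
$N'\subseteq N$ be maximal among the subobjects lying in $\D_1$. Then
$\Hom(\B,N/N')=0$, so $\Hom(\F_k,N/N')=0$ for all $k\leq n$. If $N/N'$ is
nonzero, it cannot belong to $\F_n$, and thus it has a nonzero subobject in
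$\La(\geq n+1)$. This subobject lies in $\D_1$ by Lemma \ref{lem:orthogonal},
which contradicts the maximality of $N'$.

Now let $F\in\A$, and let $F'\subseteq F$ be maximal among the subobjects lying
in $\D_2$. The image of a morphism from an object of $\B$ to $F/F'$ lies in
$\D_2$, so it is zero. Hence $F/F'\in\D_1$. Since $\A$ generates $\T$, we obtain
the decomposition $\T=\langle\D_1,\D_2\rangle$ together with (1).

The objects in (2) are those of $\F_1$, so (2) follows from \eqref{eq:filtered}
and Lemma \ref{lem:orthogonal}.

For (3), let $G\in\Pd(\leq0)$ be a brick outside $\La(\leq3)$. Then
$\Hom(\B,G)=0$. We have $G\in\La(\geq2)$ by Proposition \ref{prop:brick}, and
then $G\in\La(\geq n+1)$ by Lemma \ref{lem:dominated}(3). Lemma
\ref{lem:orthogonal} gives $G\in\D_1$.
\end{proof}

%------------------------------------------------
\section{The stability manifold
\texorpdfstring{$\Stab(\T_{\PP^1})$}{in genus zero}}

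For integers $p<q$ define
\[
\Omega(p,q)=\{(Z,\Pd)\in\Stab(\T)\mid
\La(\leq p)\subseteq\Pd(<0),\ \La(\geq q)\subseteq\Pd(>0)\}.
\]
In the notation of Section 2 this is $\Omega(X_p,Y_q)$, where
\[
X_p=\bigoplus_{k=p-2}^{p}e_k(\Ot\oplus\Ot(-1)[1]),\qquad
Y_q=\bigoplus_{k=q}^{q+2}e_k(\Ot\oplus\Ot(-1)[1]).
\]
These sets are open, and they grow as $p$ decreases and $q$ increases. Since
$X_{p-3}=X_p[-1]$ and $Y_{q+3}=Y_q[1]$, their union is all of $\Stab(\T)$.

\begin{remark}\label{rem:renumber}
The results of Section 3 from Lemma \ref{lem:layers} onwards use the functors
$e_k$ only through \eqref{eq:hom}, the relation $e_{k+3}=e_k[1]$ and the
existence of layers. The same is true of the next two proofs. These properties
are invariant under the renumbering $k\mapsto k-p$, so in both proofs we assume
$p=0$.

By \eqref{eq:hom}, the images under $e_1$ and $e_3$ of the two simple objects of
$\K$ form a basis of $\Lambda$. Let $\ell\colon\Lambda\to\R$ be the sum of the
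coordinates in this basis, and let $\|\cdot\|$ be the sum of their absolute
values. Then $|\ell|\leq\|\cdot\|$, and $\ell(E)=\|E\|>0$ for every nonzero
$E\in\La[1,3]$.
\end{remark}

Both proofs start in the same way. Let $q\geq4$, let
$\sigma=(Z,\Pd)\in\Omega(0,q)$ and put $\A=\Pd(0,1]$. Note that $X_1$ and $X_3$
lie in $\La(\leq3)\subseteq\Pd(<1)$. Choose $0<\delta<\frac14$ with
$\La(\leq0)\subseteq\Pd(<-\delta)$ and $\La(\geq q)\subseteq\Pd(>3\delta)$.
Taking orthogonals, we get
\begin{equation}\label{eq:range}
\Pd(\geq-\delta)\subseteq\La(\geq1),\qquad
\Pd(\leq3\delta)\subseteq\La(\leq q-1).
\end{equation}
In particular $\Pd(>1)\subseteq\La(\geq4)$. It follows that the class
\[
\G=\Pd(3\delta,1]\cap\La(\geq4)
\]
contains $\tau_{\leq1}Y_q$ and is closed under quotients in $\A$. So condition
(c) of Proposition \ref{prop:criterion} holds for $Y_q$ whenever $\mu$ is
negative on the nonzero objects of $\G$.

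\begin{proposition}\label{prop:step}
If $q\geq p+4$, the inclusion $\Omega(p,q)\to\Stab(\T)$ is homotopic to a map
with values in $\Omega(p+1,q)$.
\end{proposition}

\begin{proof}
We apply Proposition \ref{prop:criterion} with $X=X_1$ and $Y=Y_q$. Choose a
rational stability condition $\rho=(Z_\rho,\Pd_\rho)$ with
$d(\rho,\sigma[2\delta])<\delta/2$, and let $\A_\rho=\Pd_\rho(0,1]$. Then
\begin{gather*}
\Pd(\leq\delta)\subseteq\Pd_\rho(<0),\qquad
\Pd[3\delta,1+\delta]\subseteq\Pd_\rho[\tfrac\delta2,1-\tfrac\delta2],\\
\A\subseteq\Pd_\rho(-1,1),\qquad \A_\rho\subseteq\Pd(>0).
\end{gather*}
By \eqref{eq:support} there is $c>0$ with $\Im Z_\rho(E)\geq c\|E\|$ for all
$E\in\Pd[3\delta,1+\delta]$.

Proposition \ref{prop:gluing} applies to $\rho$, and gives
$\Lambda=K(\D_1)\oplus K(\D_2)$. Let $\lambda$ be the linear form which equals
$\Im Z_\rho$ on $K(\D_1)$ and vanishes on $K(\D_2)$. By Proposition
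\ref{prop:gluing}(1), we have $\lambda\geq0$ on $\A_\rho$. We put
\[
\mu=\ell-\tfrac2c\,\lambda
\]
and claim that
\begin{equation}\label{eq:key}
\mu(G)\geq\|G\|\qquad\text{for every brick }
G\in\Pd[3\delta-1,\delta]\cap\La(\geq1).
\end{equation}
Indeed, $G[1]\in\A_\rho$, so $\lambda(G)\leq0$. If $G\in\La(\leq3)$, then
$\ell(G)=\|G\|$ and we are done. Otherwise $G\in\D_1$ by Proposition
\ref{prop:gluing}(3). Then $\lambda(G)=-\Im Z_\rho(G[1])\leq-c\|G\|$, and
\eqref{eq:key} follows from $\ell(G)\geq-\|G\|$.

\textbf{Condition (a).} This follows from \eqref{eq:key} and \eqref{eq:range},
since $3\delta-1<-\delta$.

\textbf{Condition (b).} Let $F$ be a nonzero subobject of $A=\tau_{>0}X_1$ in
$\A$. For $E\in\Pd(>0)$, the group $\Hom(E,F)$ injects into
$\Hom(E,A)=\Hom(E,X_1)$. Since $X_1\in\La(\leq1)$, we obtain
\begin{equation}\label{eq:nomaps}
\Hom(E,F)=0\qquad\text{for all }E\in\Pd(>0)\cap\La(\geq2).
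\end{equation}
Truncating with respect to $\rho$ gives a triangle $F'\to F\to F''$ with
$F'\in\A_\rho$ and $F''\in\A_\rho[-1]$. For $E\in\A_\rho\cap\La(\geq2)$ we have
$\Hom(E,F')=\Hom(E,F)=0$. Hence $F'\in\D_2$ by Proposition
\ref{prop:gluing}(2), and $\lambda(F)=\lambda(F'')\leq0$.

Now choose $0<\delta'\leq\delta$ with $F\in\Pd(3\delta',1]$, and a rational
$\rho'$ with $d(\rho',\sigma[2\delta'])<\delta'/2$. Then
$F\in\A_{\rho'}\subseteq\Pd(>0)$. By \eqref{eq:nomaps} and Proposition
\ref{prop:gluing}(2) for $\rho'$, we have $F\in\La[1,3]$. Therefore
$\mu(F)\geq\ell(F)>0$.

\textbf{Condition (c).} We show that $\mu(G)<0$ for $0\neq G\in\G$ by induction
on $\Im Z_\rho(G)$, which is positive and lies in a discrete subgroup of $\R$.
If $G$ is a brick, apply \eqref{eq:key} to $G[-1]$. Otherwise $G$ has an
endomorphism with nonzero image and cokernel, by Remark \ref{rem:brick}. Both
are quotients of $G$, so they lie in $\G$. Their classes add up to $[G]$, and
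the induction hypothesis applies to each of them.
\end{proof}

\begin{lemma}\label{lem:last}
The inclusion $\Omega(p,p+4)\to\Stab(\T)$ is homotopic to a map with values in
$\Omega(p+3,p+4)$.
\end{lemma}

\begin{proof}
We apply Proposition \ref{prop:criterion} with $X=X_3$, $Y=Y_4$ and $\mu=\ell$.
By \eqref{eq:range} for $q=4$, we have $\Pd[-\delta,\delta]\subseteq\La[1,3]$
and $\G\subseteq\La[4,6]$. This gives (a) and (c). A subobject $F$ of
$A=\tau_{>0}X_3$ is an iterated extension of $X_3$, $(\tau_{\leq0}X_3)[-1]$ and
$(A/F)[-1]$. All three lie in $\La(\leq3)$, and $\A\subseteq\La(\geq1)$. Hence
$F\in\La[1,3]$, which gives (b).
\end{proof}

\begin{theorem}\label{thm:P1}
The manifold $\Stab(\T_{\PP^1})$ is connected and contractible.
\end{theorem}

\begin{proof}
A stability condition lies in $\Omega(0,1)$ exactly when its heart is the finite
length category $\mathrm{Mor}(\K)$ and the four simple objects have phases in
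$(0,1)$. The central charges of these objects identify $\Omega(0,1)$ with a
product of four open half-planes. Shifting, we see that $\Omega(q-1,q)$ is
nonempty and contractible for every $q\equiv1\pmod3$.

Any map from a sphere $S^m$, $m\geq0$, to $\Stab(\T)$ has its image in some
$\Omega(p,q)$ with $q\equiv1\pmod3$ and $q\geq p+4$. Repeated use of Proposition
\ref{prop:step} deforms it into $\Omega(q-4,q)$. Lemma \ref{lem:last} deforms it
further into $\Omega(q-1,q)$, so it is null-homotopic. Thus $\Stab(\T)$ is
connected and all its homotopy groups vanish. Being a manifold, it is
contractible by Whitehead's theorem.
\end{proof}

%------------------------------------------------
\section{Topological description of
\texorpdfstring{$\Stab(\T_C)$}{the stability manifold}}

We turn to a curve $C$ of genus $g\geq1$. Let $S_{12}\subseteq\Stab(\T_C)$ be
the set where $i_*X$ and $j_*X$ are stable whenever $X$ is $\Ot_C$ or a
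skyscraper sheaf $\Co(x)$. Define $S_{23}$ in the same way using $j_*,l_*$, and
$S_{31}$ using $l_*,i_*$. On $S_{12}$, denote the central charges of
\[
i_*\Co(x),\qquad i_*\Ot_C,\qquad j_*\Co(x),\qquad j_*\Ot_C
\]
by $u,u',v,v'$ and their phases by $\alpha,\alpha',\beta,\beta'$, respectively.

The following statement collects Remarks 4.7--4.10, Lemma 6.1, Corollary 6.10
and Theorem 6.13 of \cite{MRR}. The support property assumed there for $g>1$ is
\cite[Theorem A.2]{BR}.

\begin{theorem}[\cite{MRR,BR}]\label{thm:MRR}
Let $g\geq1$.
\begin{enumerate}
\item The sets $S_{12}$, $S_{23}$ and $S_{31}$ form an open cover of
$\Stab(\T_C)$.
\item Let $\sigma\in S_{12}$ and $X=\Ot_C$ or $\Co(x)$. Then $l_*X$ is stable if
and only if $\phi(j_*X)<\phi(i_*X)$.
\item The phases $\alpha,\beta$ do not depend on $x$. The absolute values and
phases of $u,u',v,v'$ give a homeomorphism from $S_{12}$ onto the open subset of
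$(\R_{>0}\times\R)^4$ defined by
\begin{gather*}
\alpha-1<\alpha'<\alpha,\qquad\beta-1<\beta'<\beta,\qquad
\alpha<\beta+1,\qquad\alpha'<\beta'+1,\\
\Im\bigl((u+v)\overline{(u'+v')}\bigr)>0\quad\text{if }\alpha>\beta.
\end{gather*}
\end{enumerate}
\end{theorem}

The last expression is the determinant written $\det(M_1+M_2)$ in \cite{MRR}.
By definition, any two of the three open sets have the same intersection, which
we call $S_0$. By (2), it is cut out of $S_{12}$ by $\alpha>\beta$ and
$\alpha'>\beta'$.

\begin{lemma}\label{lem:pieces}
The sets $S_{12}$, $S_{23}$, $S_{31}$ and $S_0$ are contractible.
\end{lemma}

\begin{proof}
Forgetting $u'$ and $\alpha'$ maps $S_{12}$ to the convex set
\[
M=\{(|u|,\alpha,|v|,\beta,|v'|,\beta')\mid
\beta-1<\beta'<\beta,\ \alpha<\beta+1\},
\]
and it maps $S_0$ to the convex set $M_0=M\cap\{\alpha>\beta\}$. The condition
$\alpha-1<\alpha'<\alpha$ confines $u'$ to an open half-plane, on which $u'$
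determines $\alpha'$. So $S_{12}$ and $S_0$ are open subsets of $M\times\Co$ and
$M_0\times\Co$. Each remaining condition confines $u'$ to a subsector or to an
affine half-plane. Hence the fibres are convex.

They are also nonempty. If $\alpha\leq\beta$, every $u'$ in the half-plane is
allowed. If $\alpha>\beta$, then $\Im(u\overline v)>0$, and $u'=tv$ with
$\alpha'=\beta$ gives a point of $S_0$ for $t\gg0$. A partition of unity now
gives a section of each projection, and linear interpolation retracts the total
space onto it. Thus $S_{12}$ and $S_0$ are contractible.

The Serre functor composed with $-\otimes\omega_C^{-1}$ permutes $i_*,j_*,l_*$
cyclically up to shifts \cite[Section 3.1]{MRR}. So $S_{23}$ and $S_{31}$ are
homeomorphic to $S_{12}$.
\end{proof}

\begin{theorem}\label{thm:main}
For every smooth projective curve $C$, the complex manifold $\Stab(\T_C)$ is
connected and contractible of dimension $4$, and it is diffeomorphic to $\R^8$.
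\end{theorem}

\begin{proof}
The dimension is the rank of $\Lambda$, which is $4$. For $g=0$,
contractibility is Theorem \ref{thm:P1}. Let $g\geq1$. A manifold covered by two
contractible open sets with contractible intersection is contractible. By Lemma
\ref{lem:pieces}, this applies first to $S_{12}\cup S_{23}$ and then to
$(S_{12}\cup S_{23})\cup S_{31}=\Stab(\T_C)$. In both cases the intersection is
$S_0$.

Let $z\in\Co$ act on $\Stab(\T_C)$ by multiplying central charges by $e^z$ and
adding $\Im z/\pi$ to phases. Fix $E\neq0$, and let $m_\sigma(E)$ be the sum of
$|Z|$ over its HN-factors. The function
$\sigma\mapsto\log m_\sigma(E)+i\pi\phi^+_\sigma(E)$ is continuous and
$\Co$-equivariant, so the action is free and proper. Since $\Co$ is
contractible, the resulting principal bundle is smoothly trivial. Hence
$\Stab(\T_C)$ is diffeomorphic to $\R^2\times N$ for a $6$-manifold $N$. By a
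theorem of Stallings \cite{St}, a contractible smooth manifold of dimension at
least $5$ which is a product of two manifolds of positive dimension is
diffeomorphic to Euclidean space.
\end{proof}

\end{document}
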